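\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\erf}{\operatorname{erf}}
\title{Exact dynamics, storage capacity and chaos\\ in diluted high order neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the parallel dynamics of the asymmetrically diluted Truncated model, a Hopfield network with fourth order corrections of weight $\eps$. Lemke, Arenzon and Tamarit proposed an overlap map for connectivities $C\ll\ln N$. From it they inferred an infinite capacity at $\eps=1$ and, numerically, a chaotic phase. We show that this map fails when the synapses are diluted independently. When instead $K$ fourth order synapses are attached to the $C$ pair synapses of each neuron, we prove a closed equation for all the overlaps. It holds for every $1\ll C\ll N$ and, at positive temperature, for polynomially many steps. The earlier map is its limit $K\gg C^2$. We find the capacity exactly: it is $c_\infty\sqrt K+O(C)$ with $c_\infty\simeq0.445$, and for large $K/C^2$ it is reached at $\eps\simeq1.19$. For every $\eps>1$ and large load, we locate the phase boundaries and prove that the Lyapunov exponent is positive on a set of temperatures of positive measure.
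\end{abstract}

\section{INTRODUCTION}

Few saturated neural networks have a dynamics that closes on the overlaps with the stored patterns. The standard example is due to Derrida, Gardner and Zippelius (DGZ) \cite{dgz}. They diluted the Hopfield model \cite{hop} asymmetrically, keeping $C\ll\ln N$ inputs for each of the $N$ neurons. The ancestors of a neuron then form a tree, the overlap obeys a one dimensional map, and $P=\alpha C$ patterns are retrieved if $\alpha<2/\pi$. Generating functionals extend this result formally to $C/N\to0$ at fixed times \cite{coolen}.

High order synapses change both the capacity and the dynamics. Diluted networks with such synapses were studied in refs.~\cite{kanter,tsc,wang}. Their fully connected counterparts are now called dense associative memories \cite{kh}, and have recently been treated by dynamical mean field theory \cite{sk}. In these models each term of a coupling involves one pattern. The Truncated model \cite{trs} is different, because its couplings mix patterns and can cancel the crosstalk of the Hopfield term.

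Lemke, Arenzon and Tamarit (LAT) \cite{lat} applied the DGZ prescription to the Truncated model. Their overlap map has an infinite capacity at $\eps=1$, and its numerical iteration shows chaos for $\eps>1$. To our knowledge no proof of this map has been given, and the rate at which the capacity diverges is unknown. The evidence for chaos is numerical, as it is for diluted networks of non-monotonic neurons \cite{me}.

Here we address these three points. We first show that the LAT map does not describe the dilution defined in ref.~\cite{lat}, and we give a wiring for which the cancellation does occur. For this wiring we prove the dynamics in the whole range $1\ll C\ll N$, from an arbitrary initial state, and for a number of steps that can be a power of $N$ (Theorem~\ref{th:dyn}). We then obtain the exact capacity and optimal weight (Theorem~\ref{th:cap}), and prove chaos (Theorem~\ref{th:chaos}).

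No tree structure is available in this range. We follow Ben Arous and Guionnet \cite{bg} in averaging the probability of a whole trajectory over the disorder. We follow Dembo, Lubetzky and Zeitouni \cite{dlz} in comparing this average with a Gaussian one by Lindeberg's method. Those works, like the results on sparse message passing in ref.~\cite{ghn}, concern centered pair couplings with independent randomness, over a fixed time. Our couplings are correlated through the patterns, include four-neuron terms, and act for a growing time.

Section~\ref{sec:model} recalls the model and examines independent dilution. Section~\ref{sec:dil} derives the dynamics. Section~\ref{sec:res} treats capacity and chaos, and section~\ref{sec:conc} concludes.

\section{THE TRUNCATED MODEL}
\label{sec:model}

The neurons are $S_i=\pm1$. The vector $\xi_i=(\xi_i^1,\dots,\xi_i^P)\in\{\pm1\}^P$ lists the pattern values at site $i$. Unless stated otherwise these values are independent fair signs. We write $\langle a_i\rangle=N^{-1}\sum_i a_i$ and
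\[
\mm=(m_\mu)_{\mu\le P}=\langle \xi_iS_i\rangle,\qquad Q=|\mm|^2 ,
\]
where $|\cdot|$ is the Euclidean norm. With its first correction, of weight $\eps\ge0$, the fully connected model has the energy \cite{trs}
\[
{\cal H}=-\frac N2\sum_\mu m_\mu^2+\eps\,\frac N2\sum_{\mu<\nu}m_\mu^2m_\nu^2 .
\]
The associated couplings are
\begin{equation}\label{J}
J_{ij}=\xi_i\cdot\xi_j,\qquad
J_{ijkl}=\sum_{\mu\ne\nu}\xi_i^\mu\xi_j^\mu\xi_k^\nu\xi_l^\nu
=J_{ij}J_{kl}-\sum_\mu\xi_i^\mu\xi_j^\mu\xi_k^\mu\xi_l^\mu .
\end{equation}

All neurons are updated in parallel. A neuron in a field $h$ takes the value $\sigma=\pm1$ with probability $p(\sigma|h)=(1+e^{-2\beta\sigma h})^{-1}$, where $\beta=1/T$. At $T=0$ it takes the sign of $h$, with ties decided by a fair coin. For a standard Gaussian $z$, let
\[
G(x,v)=\E\tanh\beta(x+\sqrt v\,z),
\]
which is $\erf(x/\sqrt{2v})$ at $T=0$. The LAT map is
\begin{equation}\label{latmap}
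m(t+1)=G\big(m(t),\,\alpha[1-\eps m(t)^2]^2\big).
\end{equation}

The factor $1-\eps m^2$ appears when $J_{ijkl}$ rescales the very crosstalk that $J_{ij}$ carries. This requires both synapses to survive the dilution. In ref.~\cite{lat} they are cut independently: $J_{ij}$ is kept with probability $C/N$, and $J_{ijkl}$ with probability $K/N^3$, where $K=C$. The fourth order coupling is then replaced by $(J_{ijkl}+J_{ljki}+J_{kjil})/3$. We allow any $K$, and divide the two sums in the field by $C$ and $K$ respectively.

\begin{proposition}\label{pr:indep}
Dilute independently as above, with $\eps>0$. Start from pattern $1$ with independent flips and mean overlap $m$. Let $N\to\infty$, and then $C,K\to\infty$ with $P/C\to\alpha\in(0,\infty)$ and $P^2/K\to\gamma\in[0,\infty]$. Then
\[
\E\, m_1(1)\to G(m,\alpha+\eps^2\gamma/3),
\]
where the right side is $0$ if $\gamma=\infty$.
\end{proposition}

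\begin{proof}
As $N\to\infty$, the sites that feed neuron $i$ become distinct and different from $i$. Given $\xi_i$, the quantity $\xi_i^1h_i$ is then the sum of two independent compound Poisson variables.

The first has on average $C$ terms $C^{-1}\xi_i^1J_{ij}S_j$, each with mean $m/C$ and second moment $P/C^2$. The second has on average $3K$ terms of the form $-(\eps/3K)\,\xi_i^1J_{ijkl}S_jS_kS_l$. These have mean zero, because a nonzero mean would need $\mu=\nu=1$. Their second moment is $\eps^2P(P-1)/9K^2$, since $J_{ijkl}$ is a sum of $P(P-1)$ orthonormal monomials.

By (\ref{J}) and Khintchine's inequality, each fourth moment is at most a constant times the squared second moment. The central limit theorem therefore applies to both sums. Their variances are $P/C$ and $\eps^2P(P-1)/3K$.
\end{proof}

Independent dilution thus gives no cancellation, whatever $K$ is. For $K=C$ one has $\gamma=\infty$, and the mean overlap vanishes after one step.

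\section{THE DILUTED NETWORK}
\label{sec:dil}

We now attach the fourth order synapses to the pair synapses. Each neuron $i$ receives $C$ {\em units}. A unit consists of a site $j\ne i$ and $L$ ordered pairs $(k_b,l_b)$ of distinct sites. All these choices are uniform and independent, and they are made once and for all. The field is
\begin{equation}\label{field}
h_i(S)=\frac1C\sum_{\text{units of }i}X(S),\qquad
X(S)=S_j\Big(J_{ij}-\frac\eps L\sum_{b=1}^LJ_{ijk_bl_b}S_{k_b}S_{l_b}\Big).
\end{equation}
There are $K=CL$ fourth order synapses per neuron. We fix $\alpha>0$ and $\lambda\in(0,\infty]$, and take $P=\alpha C+O(1)$ and $L=\lambda C+O(1)$. The value $\lambda=\infty$ stands for $L\ge C^2$. Thus
\[
K/C^2\to\lambda,\qquad P^2/K\to\gamma:=\alpha^2/\lambda .
\]
Our only assumption on the dilution is
\[
\zeta:=\frac1C+\frac CN\to0 .
\]

To include correlated memories, we let a fixed number $p_0\ge0$ of patterns be arbitrary, the others being random. The initial state may depend on the patterns in any way, but not on the wiring or the thermal noise. Define
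\begin{gather}
w_\mu(\mm)=m_\mu(1-\eps Q+\eps m_\mu^2),\qquad v(Q)=\alpha(1-\eps Q)^2+\eps^2\gamma,\label{wv}\\
F(\mm)=\big\langle\xi_i\,G\big(\xi_i\cdot\ww(\mm),v(Q)\big)\big\rangle .\label{F}
\end{gather}
We write $Y=O_P(a)$ when $Y/a$ is bounded in probability.

\begin{theorem}\label{th:dyn}
Let $\Delta_\tau=\max_{0\le t<\tau}|\mm(t+1)-F(\mm(t))|$.
\begin{itemize}
\item[(a)] If $T>0$ and $\tau\le\zeta^{-1/6}$, then $\Delta_\tau=O_P(\tau^{3/2}\zeta^{1/4})$. In particular $\Delta_\tau\to0$ in probability whenever $\tau\ll\min(C,N/C)^{1/6}$.
\item[(b)] If $T=0$, $\lambda<\infty$ and $\tau\le\frac1{20}\ln(1/\zeta)$, then $\Delta_\tau=O_P(\zeta^{1/40})$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em Step 1: the patterns.} Put
\[
\Gamma=\langle\xi_i\xi_i^{\sf T}\rangle,\qquad
u_i=\frac1{N-1}\sum_{j\ne i}e^{J_{ij}^2/16P},\qquad
W_{ij}=\frac{J_{ij}^2}P-1\quad(i\ne j),
\]
and $W_{ii}=0$. We claim that, in operator norm,
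\begin{equation}\label{good}
\|\Gamma\|\le D,\qquad\langle u_i\rangle\le D,\qquad\|W\|\le DN\sqrt\zeta ,
\end{equation}
with a probability that tends to $1$ as $D\to\infty$, uniformly in large $N$.

Take first $p_0=0$. Then $\|\Gamma-I\|=O_P(\sqrt{P/N})$ \cite[Theorem 4.6.1]{ver}. Since $J_{ij}$ is a sum of $P$ independent signs, $\E e^{J_{ij}^2/8P}$ is bounded, and Markov's inequality gives the second bound.

For the third, write $W_{ij}=(2/P)\,y_i\cdot y_j$ with $y_i=(\xi_i^\mu\xi_i^\nu)_{\mu<\nu}$. These vectors are independent and satisfy $\E y_iy_i^{\sf T}=I$. A closed walk through four distinct sites contributes $(2/P)^4\binom P2\le8/P^2$ to $\E\operatorname{tr}W^4$. Each of the $O(N^3)$ other walks contributes $O(1)$, by H\"older's inequality. As $\zeta^2\ge4/N$, we get $\E\operatorname{tr}W^4=O(N^4\zeta^2)$, and Markov's inequality applies again.

Adding $p_0$ arbitrary patterns changes $\|\Gamma\|$ and each $J_{ij}$ by at most $p_0$. So $\E u_i$ stays bounded, and $W_{ij}$ changes by $O((1+|J_{ij}|)/P)$. The latter change has Frobenius norm $O_P(N/\sqrt P)$. This proves the claim.

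From now on we fix the initial state, and patterns that satisfy (\ref{good}). The letter $c$ denotes constants that depend only on $D$ and the fixed parameters. The first bound in (\ref{good}) gives
\begin{equation}\label{gram}
\langle(\xi_i\cdot x)^2\rangle\le D|x|^2,\qquad|\langle\xi_ig_i\rangle|^2\le D\langle g_i^2\rangle
\end{equation}
for all vectors $x$ and numbers $g_i$. In particular $Q\le D$ in every state. On the ball $Q\le D$, the maps $\ww$ and $F$ are Lipschitz with constant $c$. For $F$ we use (\ref{gram}) and the bounds $|\partial_xG|\le\beta$ and $|\partial_vG|\le\beta^2$. In case (b) we use instead that $v(Q)$ is bounded away from zero.

\medskip
{\em Step 2: one unit along a prescribed path.} Fix any sequence of states $s=(s(0),\dots,s(\tau))$. Let $\mm_t$, $Q_t$ and $\ww_t$ refer to $s(t)$. Let $q_{tt'}=\langle s_i(t)s_i(t')\rangle$ and
\[
\Xi_{tt'}=\alpha\,q_{tt'}(1-\eps Q_t)(1-\eps Q_{t'})+\eps^2\gamma\,q_{tt'}^3 .
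\]
The matrix $\Xi$ is positive semidefinite by the Schur product theorem, and $\Xi_{tt}=v(Q_t)$. Let $X_t=X(s(t))$ for a random unit of neuron $i$. We show that for some $c_0>0$, uniformly in $s$, $t$ and $t'$,
\begin{gather}
\E\,e^{c_0|X_t|/\sqrt C}\le c\,u_i,\label{m1}\\
\big\langle|\E X_t-\xi_i\cdot\ww_t|\big\rangle\le c\,\zeta,\label{m2}\\
\big\langle|C^{-1}\E X_tX_{t'}-\Xi_{tt'}|\big\rangle\le c\sqrt\zeta .\label{m3}
\end{gather}

Dropping the time index, (\ref{J}) gives
\[
X=s_j\big[J_{ij}(1-\eps\hat Q)+\eps\hat R\big].
\]
Here $\hat Q$ and $\hat R$ are the averages, over the $L$ pairs, of $s_ks_lJ_{kl}$ and of $s_ks_l\sum_\mu\xi_i^\mu\xi_j^\mu\xi_k^\mu\xi_l^\mu$. For one pair,
\[
n_\mu:=\E\,s_ks_l\xi_k^\mu\xi_l^\mu=\frac{Nm_\mu^2-1}{N-1}.
\]
Hence $\E\hat Q=Q+O(\zeta)$ and $\sum_\mu|n_\mu|\le c$.

Because $\langle u_i\rangle\le D$, the terms of $\hat Q$ have sub-Gaussian norm at most $c\sqrt P$. Since $P/L$ is bounded, $\hat Q$ has bounded sub-Gaussian norm. Given $j$, the terms of $\hat R$ are independent and bounded by $P$. Their mean is at most $\sum_\mu|n_\mu|$ in modulus, and their second moment is at most $2\operatorname{tr}\Gamma^2\le2D^2P$. By Bernstein's inequality, $\hat R$ has bounded sub-exponential norm. Now
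\[
|X|/\sqrt C\le c\,\big(1+J_{ij}^2/P+\hat Q^2+|\hat R|\big),
\]
and H\"older's inequality gives (\ref{m1}).

The site $j$ is independent of the pairs, so
\[
\E X=\sum_\mu\xi_i^\mu\,\frac{Nm_\mu-s_i\xi_i^\mu}{N-1}\Big(1-\eps\sum_{\nu\ne\mu}n_\nu\Big).
\]
The last factor is $1-\eps Q+\eps m_\mu^2+O(\zeta)$, uniformly in $\mu$. The terms containing $s_i$ add up to $O(\zeta)$. The others add up to $\xi_i\cdot\ww'$, where $\ww'$ does not depend on $i$ and $|\ww'-\ww|\le c\zeta$. With (\ref{gram}) this gives (\ref{m2}).

For (\ref{m3}), we have $\E J_{ij}^2\le16Pu_i$. By the Cauchy--Schwarz inequality, the terms of $C^{-1}\E X_tX_{t'}$ that contain $\hat R$ are at most $cu_i/\sqrt C$. With $g_j=s_j(t)s_j(t')$, the remaining term is
\[
C^{-1}\,\E[g_jJ_{ij}^2]\;\E[(1-\eps\hat Q_t)(1-\eps\hat Q_{t'})].
\]
The definition of $W$ gives
\begin{align*}
P^{-1}\E[g_jJ_{ij}^2]&=q_{tt'}+\frac{(Wg)_i}{N-1}+O(N^{-1}),\\
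\operatorname{Cov}(\hat Q_t,\hat Q_{t'})&=\frac PL\Big[q_{tt'}^2+\frac{g\cdot Wg}{N(N-1)}+O(P^{-1})\Big].
\end{align*}
Both $\langle|(Wg)_i|\rangle/N$ and $|g\cdot Wg|/N^2$ are at most $\|W\|/N\le D\sqrt\zeta$. This proves (\ref{m3}).

\medskip
{\em Step 3: comparison with independent neurons.} Given the wiring, the probability of a path is a product over neurons and times. Different neurons have independent units. Averaging over the wiring, we obtain exactly
\begin{equation}\label{path}
\Pr(S=s)=\prod_{i=1}^N\E\prod_{t<\tau}p\big(s_i(t+1)\,\big|\,h_i(s(t))\big)
\end{equation}
for every path that starts at $S(0)$. In each factor $s$ is fixed, and only the units of neuron $i$ are averaged.

Divide the paths into classes so that, within a class, each $\mm_t$ and each $q_{tt'}$ with $t,t'<\tau$ varies by at most $\sqrt\zeta$. This can be done with at most
\begin{equation}\label{count}
(c/\sqrt\zeta)^{P\tau+\tau^2}\le\exp(cN\tau^2\sqrt\zeta)
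\end{equation}
classes. In a given class, choose one path and mark its parameters with $\circ$. For every path of the class, (\ref{m2}) and (\ref{m3}) hold with $\ww^\circ$ and $\Xi^\circ$, and with right sides $c\sqrt\zeta$.

Suppose that $p(\sigma|h)\le\psi(\sigma h)$ for a positive function $\psi$ such that
\[
|(\ln\psi)^{(k)}|\le B^k\quad(k=1,2,3),\qquad B\ge1,\qquad B\tau=o(\sqrt C).
\]
Let $(Z_{i,t})_{t<\tau}$ be a Gaussian vector with means $\xi_i\cdot\ww_t^\circ$ and covariance $\Xi^\circ$. Define a measure on $\{\pm1\}^\tau$ by
\[
\rho_i(\sigma_1,\dots,\sigma_\tau)=\E\prod_{t<\tau}\psi(\sigma_{t+1}Z_{i,t}).
\]
We claim that every path of the class satisfies
\begin{equation}\label{dom}
\Pr(S=s)\le\exp\big(cN(B\tau)^3\sqrt\zeta\big)\prod_i\rho_i\big(s_i(1),\dots,s_i(\tau)\big).
\end{equation}

Fix $i$, and let $\phi(h)=\prod_t\psi(s_i(t+1)h_t)$ for $h\in\mathbb R^\tau$. Along a direction $x$, the $k$-th derivative of $\ln\phi$ is at most $(B|x|_1)^k$ in modulus, where $|x|_1=\sum_t|x_t|$. Consequently:
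\begin{itemize}
\item $|\partial_t\phi|\le B\phi$ and $|\partial_t\partial_{t'}\phi|\le2B^2\phi$;
\item $e^{-B|x|_1}\le\phi(h+x)/\phi(h)\le e^{B|x|_1}$;
\item the second order Taylor expansion of $\phi(h+x)$ has a remainder of at most $\phi(h)(B|x|_1)^3e^{B|x|_1}$.
\end{itemize}

The vector of fields on $i$ is a sum of $C$ independent copies of $x=(X_t/C)_{t<\tau}$. The vector $Z_i$ is a sum of $C$ independent Gaussian vectors $y$ with means $\xi_i\cdot\ww_t^\circ/C$ and covariance $\Xi^\circ/C$. By convexity and (\ref{m1}),
\[
\E(B|x|_1)^3e^{B|x|_1}\le(B\tau)^3\max_t\E|x_t|^3e^{B\tau|x_t|}\le c(B\tau)^3u_iC^{-3/2}.
\]
The same bound holds for $y$, because $\sqrt C\,y_t$ has bounded mean and variance.

Let $H$ be a random vector independent of $x$ and $y$. By Jensen's inequality,
\[
\E\phi(H+y)\ge e^{-B\E|y|_1}\,\E\phi(H)\ge\tfrac12\,\E\phi(H).
\]
Expanding $\phi(H+x)$ and $\phi(H+y)$ around $H$ therefore gives
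\[
\E\phi(H+x)\le(1+e_i/C)\,\E\phi(H+y),
\]
where
\begin{align*}
e_i=c\Big[&B\sum_t|\E X_t-\xi_i\cdot\ww_t^\circ|+\frac{(B\tau)^3u_i}{\sqrt C}\\
&+B^2\sum_{t,t'}\Big(|C^{-1}\E X_tX_{t'}-\Xi^\circ_{tt'}|+C^{-1}|\xi_i\cdot\ww^\circ_t|\,|\xi_i\cdot\ww^\circ_{t'}|\Big)\Big].
\end{align*}
Replace the $C$ units by Gaussian vectors, one at a time. This shows that the $i$-th factor of (\ref{path}) is at most $e^{e_i}\rho_i$. By (\ref{good}), (\ref{gram}), (\ref{m2}) and (\ref{m3}), we have $\langle e_i\rangle\le c(B\tau)^3\sqrt\zeta$. This proves (\ref{dom}).

\medskip
{\em Step 4: positive temperature.} Take $\psi(x)=(1+e^{-2\beta x})^{-1}$ and $B=\max(1,2\beta)$. Each $\rho_i$ is then a probability measure. Under $\prod_i\rho_i$ the neurons are independent, and $\mm_{t+1}$ has mean $F(\mm_t^\circ)$.

For a unit vector $e$, Hoeffding's inequality and (\ref{gram}) bound the probability of $e\cdot(\mm_{t+1}-F(\mm_t^\circ))>\eta/2$ by $e^{-N\eta^2/8D}$. The unit sphere has a $\frac12$-net with at most $5^P$ points. Hence the event that $|\mm_{t+1}-F(\mm^\circ_t)|>\eta$ for some $t<\tau$ has probability at most $\tau5^Pe^{-N\eta^2/8D}$.

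Within the class, $|F(\mm_t)-F(\mm_t^\circ)|\le c\sqrt\zeta$. Apply (\ref{dom}) and sum over the classes, using (\ref{count}):
\begin{equation}\label{final}
\Pr\big(\Delta_\tau>\eta+c\sqrt\zeta\big)\le\exp\Big(cN(B\tau)^3\sqrt\zeta-\frac{N\eta^2}{8D}\Big).
\end{equation}
Choosing $\eta$ to be a large multiple of $\tau^{3/2}\zeta^{1/4}$ proves (a).

\medskip
{\em Step 5: zero temperature.} Take
\[
B=\zeta^{-1/8},\qquad d=\frac{\ln B}B,\qquad\psi(x)=\frac{1+1/B}{1+e^{-B(x+d)}}.
\]
Then $\mathbf 1_{\{x\ge0\}}\le\psi\le2$, and $\psi-\mathbf 1_{\{x\ge0\}}\le2/B$ for $|x|\ge2d$. The variance of $Z_{i,t}$ is bounded below, so $\Pr(|Z_{i,t}|\le2d)\le cd$.

The measure $\rho_i$ dominates the law of the signs of $Z_i$. Its total mass is $\E\prod_t[\psi(Z_{i,t})+\psi(-Z_{i,t})]$, and each factor lies in $[1,4]$. The mass is therefore at most $1+\chi$, where
\[
\chi=c\,\tau4^\tau d\le c\,\zeta^{1/20}.
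\]
The last inequality uses $\frac18-\frac{\ln4}{20}>\frac1{20}$.

Normalizing the $\rho_i$ costs a factor $e^{N\chi}$ in (\ref{dom}). Each normalized measure is within $\chi$, in total variation, of the law of the signs. By (\ref{gram}), the mean of $\mm_{t+1}$ is then within $c\chi$ of $F(\mm_t^\circ)$. So (\ref{final}) holds with $c\chi$ added to the threshold and $N\chi$ added to the exponent. Since $(B\tau)^3\sqrt\zeta=\tau^3\zeta^{1/8}\le c\zeta^{1/20}$, taking $\eta$ to be a large multiple of $\zeta^{1/40}$ proves (b).
\end{proof}

For two patterns with mutual overlap $\kappa$, and $\mm=(m_1,m_2,0,\dots,0)$, eq.~(\ref{F}) gives
\[
F_1\pm F_2=(1\pm\kappa)\,G\big(w_1\pm w_2,\,v(Q)\big).
\]
At $\gamma=0$ these are the two-memory equations of LAT. For one pattern the map is
\begin{equation}\label{f}
f(m)=G\big(m,\ \alpha(1-\eps m^2)^2+\eps^2\gamma\big).
\end{equation}
For $\eps>0$ it coincides with (\ref{latmap}) exactly when $\gamma=0$, that is, when $K\gg C^2$.

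To state when the network follows (\ref{f}), write $\mm=(m,\rr)$, where $m$ is the first overlap. Let $e_1$ be the first coordinate vector.

\begin{corollary}\label{co:one}
Let $p_0=0$ and $|\mm(0)-m_0e_1|=O_P(\sqrt\zeta)$. This holds, for example, for pattern $1$ with independent flips.
\begin{itemize}
\item[(i)] In both cases of Theorem~\ref{th:dyn} there is $c_1>0$ such that $\mm(t)-f^t(m_0)e_1\to0$ in probability, uniformly for $t\le c_1\ln(1/\zeta)$.
\item[(ii)] Let $T>0$. Let $U$ be a compact interval that contains $m_0$ and $f(U)$ in its interior, and suppose $\beta\max_U|1-\eps m^2|<1$. Let $\tau=o(\zeta^{-1/6})$. Then $m(t)\in U$ for all $t\le\tau$, with probability tending to $1$. Moreover $|\rr(t)|$ and $|m(t+1)-f(m(t))|$ tend to $0$ in probability, uniformly for $t<\tau$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $G$ is odd in $x$, we have $F(me_1)=f(m)\Gamma e_1$. Also $\|\Gamma-I\|=O_P(\sqrt\zeta)$. As $F$ is Lipschitz, the error after $t$ steps is at most $c^{\,t}O_P(\zeta^{1/40})$. This gives (i).

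For (ii), let $\ww_\perp$ denote the components $\mu>1$ of $\ww$. By (\ref{gram}) and (\ref{wv}),
\[
|F(\mm)-G(w_1,v(Q))\,\Gamma e_1|\le\beta\|\Gamma\|\,|\ww_\perp|,\qquad
|\ww_\perp|\le\big(|1-\eps m^2|+\eps|\rr|^2\big)|\rr| .
\]
Also $G(w_1,v(Q))=f(m)+O(|\rr|^2)$. Hence there are $\theta<1$ and $\eta_N\to0$ with the following property, with probability tending to $1$. As long as $m(t)\in U$ and $|\rr(t)|$ is below a small constant,
\[
|\rr(t+1)|\le\theta|\rr(t)|+\eta_N,\qquad|m(t+1)-f(m(t))|\le c|\rr(t)|+\eta_N .
\]
We may assume $|\rr(0)|\le\eta_N$. By induction, $|\rr(t)|\le\eta_N/(1-\theta)$ and $m(t)\in U$ up to time $\tau$.
\end{proof}

\section{RESULTS}
\label{sec:res}

We now study $f$. For $x>0$ and $T>0$,
\begin{equation}\label{mono}
\partial_xG>0,\qquad\partial_vG<0,\qquad\partial_\beta G>0 .
\end{equation}
The first inequality is clear. For the others, put $Y=x+\sqrt v\,z$. Then $\partial_vG=\frac12\beta^2\E\tanh''(\beta Y)$ and $\partial_\beta G=\E[Y\operatorname{sech}^2\beta Y]$. Both integrands are odd and have a constant sign on $(0,\infty)$. For $y>0$, the law of $Y$ gives more weight to $y$ than to $-y$. This proves (\ref{mono}).

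In particular $f$ maps $[0,1]$ into itself. At $T=0$ and $\gamma=0$ the noise amplitude is $\sqrt\alpha\,|1-\eps m^2|$. The zero temperature formula of ref.~\cite{lat} omits this modulus, and the sign-alternating orbits found there come from that omission.

We begin with the capacity. For $0<m<1$ define
\[
V(m)=\frac{m^2}{2(\erf^{-1}m)^2},
\]
which decreases from $2/\pi$ to $0$. At $T=0$, we have $f(m)\ge m$ if and only if $v(m^2)\le V(m)$. For $\lambda<\infty$, let $\alpha_c(\lambda,\eps)$ be the supremum of the loads at which $f$ has a positive fixed point at $T=0$. Let $\alpha_c(\lambda)=\sup_\eps\alpha_c(\lambda,\eps)$.

\begin{theorem}\label{th:cap}
(a) The capacity is
\begin{equation}\label{cap}
\alpha_c(\lambda)=\sup_{0<m<1}\frac{V(m)+\sqrt{V(m)^2+4\lambda m^4V(m)}}2 .
\end{equation}
For $\alpha>\alpha_c(\lambda)$ every orbit of $f$ tends to $0$, whatever $\eps$ and $T$ are. If the supremum is attained at $m_c$, then
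\[
\eps_{opt}=\frac{m_c^2}{m_c^4+\alpha_c(\lambda)/\lambda}
\]
is an optimal weight. With this weight and $T=0$, there is an attracting fixed point near $m_c$ for $\alpha$ just below $\alpha_c(\lambda)$.

(b) The function $m^2\sqrt{V(m)}$ has a unique maximum $c_\infty\simeq0.445$, at $m_\infty\simeq0.918$. For every $\lambda$,
\[
c_\infty\sqrt\lambda\le\alpha_c(\lambda)\le c_\infty\sqrt\lambda+2/\pi .
\]
As $\lambda\to\infty$, $\eps_{opt}\to m_\infty^{-2}\simeq1.19$.

(c) As $\lambda\to\infty$, $\alpha_c(\lambda,1)\sim\sqrt{2\lambda/\ln\lambda}$.
\end{theorem}

\begin{proof}
(a) Since $f(1)<1$, a positive fixed point exists if and only if
\begin{equation}\label{cond}
\alpha(1-\eps m^2)^2+\eps^2\alpha^2/\lambda\le V(m)
\end{equation}
for some $m\in(0,1)$. The left side is smallest at $\eps=m^2/(m^4+\alpha/\lambda)$, where it equals $\alpha^2/(\lambda m^4+\alpha)$. The condition becomes $\alpha^2-V\alpha-\lambda m^4V\le0$. This gives (\ref{cap}) and $\eps_{opt}$.

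For larger $\alpha$ we have $f(m)<m$ on $(0,1]$ at $T=0$. By (\ref{mono}) the same holds at every $T$, so all orbits tend to $0$.

At the optimum, $f(m)\le m$ with equality at $m_c$. Hence $f'(m_c)=1$, and the contact is isolated because $f$ is analytic. Lowering $\alpha$ slightly makes $f(m_c)>m_c$. Then $f(m)-m$ changes sign from positive to negative at a nearby point where $f'>0$. That fixed point attracts.

(b) The expression in (\ref{cap}) lies between $\sqrt\lambda\,m^2\sqrt V$ and $\sqrt\lambda\,m^2\sqrt V+V$, which gives the bounds. With $m=\erf x$, we have $m^2\sqrt V=(\erf x)^3/(\sqrt2\,x)$. This vanishes at $x=0$ and as $x\to\infty$, and it is stationary when
\[
\int_0^1e^{x^2(1-u^2)}\,du=3 .
\]
The left side increases with $x$, so the root is unique. Tables of the error function give $x\simeq1.23$ and the quoted values.

The expression in (\ref{cap}) tends to $2/\pi$ as $m\to0$ and to $0$ as $m\to1$. So the supremum is attained once $c_\infty\sqrt\lambda>2/\pi$. The bounds then force $m_c\to m_\infty$ and $\alpha_c/\lambda\to0$.

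(c) As $m\to1$, $V(m)\sim1/(2\ln\frac1{1-m})$. If (\ref{cond}) holds with $\eps=1$ and large $\alpha$, then $1-m\le\alpha^{-1/2}$. Hence
\[
\alpha^2/\lambda\le V(1-\alpha^{-1/2})\sim1/\ln\alpha .
\]
Conversely, take $1-m=\alpha^{-1/2}/\ln\alpha$. Then $V(m)\sim1/\ln\alpha$, while $\alpha(1-m^2)^2\le4/\ln^2\alpha$. So $\alpha_c^2\ln\alpha_c\sim\lambda$, which is the claim.
\end{proof}

In terms of patterns, part (b) reads $P_c=c_\infty\sqrt K+O(C)$. Here $N$ and $C$ tend to infinity first, at fixed $\lambda$. The divergence found by LAT is the limit $\lambda\to\infty$ of this law. Their weight $\eps=1$ falls short of the optimum by a factor of order $\sqrt{\ln\lambda}$. Note also that $f'(0)<1$ whenever $\alpha>2/\pi$, so small initial overlaps are lost even at $\eps=1$.

We turn to chaos. For $0\le\eps\le1$, eq.~(\ref{mono}) shows that $f$ is increasing on $[0,1]$. Every orbit then converges to a fixed point, as LAT observed for their map. We show that every $\eps>1$ allows chaos.

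Fix $\eps>1$ and put $m_*=\eps^{-1/2}$. Fix also $\gamma\ge0$ with $v_0:=\eps^2\gamma<V(m_*)$. By (\ref{mono}) there is a unique $\beta_*$ such that $G(m_*,v_0)=m_*$. At this point, define the positive numbers
\[
A_1=\partial_xG,\qquad A_2=\partial_\beta G,\qquad A_3=-4\eps\,\partial_vG .
\]
Parametrize the temperature by
\begin{equation}\label{beta}
\beta=\beta_*+\frac{a+A_1/2-A_1^2/4}{\alpha A_2A_3},\qquad-1\le a\le3 .
\end{equation}
For the LAT map, $\gamma=0$, these constants are explicit:
\[
\beta_*=\sqrt\eps\,\operatorname{artanh}\eps^{-1/2},\qquad A_1=\beta_*(1-1/\eps),\qquad A_2A_3=4A_1^2 .
\]
In this case $1/\beta_*$ is the temperature $T^*$ of ref.~\cite{lat}.

\begin{theorem}\label{th:chaos}
For all large $\alpha$ there are numbers
\[
a_1=-\tfrac14+O(\alpha^{-1}),\qquad a_2=\tfrac34+O(\alpha^{-1}),\qquad a_3=2+O(\alpha^{-1})
\]
such that the map $f$ on $[0,1]$ has the following properties.
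\begin{itemize}
\item[(i)] For $a<a_1$ every orbit tends to $0$. For $a>a_3$ almost every orbit does.
\item[(ii)] For $a_1<a\le a_3$ there is an invariant interval $I_a$ within $O(1/\alpha)$ of $m_*$, and all orbits starting outside it tend to $0$. For $a_1<a<a_2$ it contains an attracting fixed point, whose multiplier crosses $-1$ at $a_2$.
\item[(iii)] There is a subset of $(a_2,a_3)$ of positive Lebesgue measure on which $f$ has an absolutely continuous invariant probability measure in $I_a$, and almost every point of $I_a$ has a positive Lyapunov exponent.
\end{itemize}
\end{theorem}

\begin{proof}
We rescale $f$ to the quadratic family, as is done near homoclinic tangencies \cite{pt}. Put $\delta=1/\alpha$, $m=m_*+\delta x$ and $\beta=\beta_*+\delta b$. Then
\[
\alpha(1-\eps m^2)^2=\delta x^2(2\sqrt\eps+\eps\delta x)^2 .
\]
The function $G$ is smooth up to $v=0$, because $\partial_vG=\frac12\partial_x^2G$. Taylor's formula in $\delta$ gives
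\[
\alpha\,\big(f(m)-m_*\big)=A_1x+A_2b-A_3x^2+O(\delta).
\]
In the variable $y=A_3x-A_1/2$, and with (\ref{beta}), the map becomes
\begin{equation}\label{quad}
g_a(y)=a-y^2+O(\delta).
\end{equation}
On any fixed window $|x|\le R$, the error bound holds together with any fixed number of derivatives in $(y,a)$. For large $\alpha$, the map $g_a$ is therefore strictly concave, with one nondegenerate critical point. Its Schwarzian derivative is negative, since $2g'g'''-3g''^2=-12+O(\delta)$.

{\em Outside the window.} We claim that $R$ can be chosen independently of $\alpha$ so that
\begin{equation}\label{out}
f(m)<\min(m,\ m_*-\delta R)\qquad\text{for }m\in(0,1]\text{ with }|x|\ge R .
\end{equation}
Put $\omega=\alpha(1-\eps m^2)^2$, and note that $\omega\ge\eps\delta x^2$. If $\omega\ge4\eps$, then $f(m)\le\erf(m/\sqrt{2\omega})\le mm_*/2$, which suffices. If $\omega<4\eps$, then $|m-m_*|\le2\sqrt\delta$. In this range $\partial_vG\le-c'$ for a constant $c'>0$. Hence
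\[
f(m)\le m_*+\delta\big[c(1+|x|)-c'\eps x^2\big]<m_*-\delta|x|
\]
once $R$ is large. This proves (\ref{out}). Every orbit that leaves the window therefore tends to $0$.

{\em The boundaries.} For $y\mapsto a-y^2$, two fixed points
\[
y_\pm=\tfrac12\big(-1\pm\sqrt{1+4a}\big)
\]
appear at $a=-1/4$. The point $y_-$ repels, and the multiplier of $y_+$ crosses $-1$ at $a=3/4$. The interval $[y_-,-y_-]$ is invariant until the critical value reaches $-y_-$, at $a=2$. Each of these events occurs with nonzero speed in $a$. By (\ref{quad}) and the implicit function theorem, they occur for $g_a$ at values $a_1,a_2,a_3$ of the stated form.

For $a>a_1$, let $I_a$ be the interval between the left fixed point of $g_a$ and its other preimage. We take $R$ large enough that the window contains it. By concavity, points outside $I_a$ leave the window, and for $a<a_1$ all points do. This proves (ii) and the first half of (i).

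For $a>a_3$, the points that never leave $I_a$ form a compact invariant set that avoids the critical point. A non-repelling cycle would have its immediate basin in this set. By Singer's theorem that basin would contain the critical point, which is impossible. By Ma\~n\'e's theorem, a compact invariant set with no critical point and only repelling cycles is hyperbolic. A hyperbolic set of a $C^2$ interval map with a critical point outside it has measure zero. These three results are in \cite[Chapters II and III]{dmvs}. This completes (i).

{\em Chaos.} We use the theorem of Jakobson \cite{jak} and Benedicks and Carleson \cite{bc}, in its form for general families \cite[Chapter V]{dmvs}, \cite{tty}. Consider a smooth family of unimodal maps with a nondegenerate critical point and negative Schwarzian derivative. Suppose that at $a=a_0$ all cycles repel and an iterate of the critical point lies on one of them. Suppose also that this iterate crosses the continuation of the cycle with nonzero speed in $a$. Then $a_0$ is a Lebesgue density point of the parameters at which the derivative along the orbit of the critical value grows exponentially. At such parameters there is an absolutely continuous invariant probability measure, and the Lyapunov exponent is positive almost everywhere.

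For the map $a-y^2$, write $a=y_++y_+^2$. The third iterate of $0$, minus $y_+$, equals
\[
y_+^2-(a^2-a)^2=-y_+\,(y_+^3+2y_+^2-2)\,(a^2-a+y_+).
\]
This has a simple zero with $y_+\in(0.8,0.9)$, and so with $a\in(1.44,1.71)$. There $y_+$ repels, since its multiplier is $-2y_+$.

By (\ref{quad}) and the implicit function theorem, $g_a$ has such a transversal crossing at a nearby value $a_0\in(a_2,a_3)$. At $a_0$, the critical point and both ends of $I_{a_0}$ land on repelling fixed points. By Singer's theorem all cycles in $I_{a_0}$ repel. The quoted theorem now gives (iii).
\end{proof}

These orbits are realized by the network. For $a_1<a<a_3$, shrinking $I_a$ slightly gives an interval that is mapped into its interior. On it $\beta|1-\eps m^2|=O(1/\alpha)$, so Corollary~\ref{co:one}(ii) applies for large $\alpha$. The network shadows a given orbit for a time of order $\ln(1/\zeta)$. It stays in the interval, obeying $f$ at each step up to a vanishing error, for any time $o(\zeta^{-1/6})$. The other overlaps remain negligible throughout.

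\section{CONCLUSIONS}
\label{sec:conc}

The noise cancellation of the Truncated model does not survive independent dilution. It survives when the fourth order synapses are attached to the pair synapses, at the price of an extra noise of variance $\eps^2P^2/K$. For this wiring the overlaps obey the closed equation (\ref{F}) at every connectivity $1\ll C\ll N$.

The extra noise turns the infinite capacity of ref.~\cite{lat} into the exact law (\ref{cap}), and moves the optimal weight. The resulting capacity, of order $\sqrt K$, is unbounded per pair synapse. It is still smaller than the capacity of order $K$ of the unmixed fourth order rule \cite{kanter,tsc}. The mixed rule also produces chaos, for which $\eps=1$ is the sharp threshold among nonnegative weights. At large load, Theorem~\ref{th:chaos} gives the inverse temperatures that bound the chaotic window up to $O(\alpha^{-2})$.

Three limitations remain. At exactly $T=0$ our proof needs $\lambda<\infty$ and covers only logarithmic times. At $T>0$ we do not expect the exponent $1/6$ to be optimal. Finally, chaos is proved for large $\alpha$; at the moderate loads explored by LAT the evidence remains numerical.

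\end{document}
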